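\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\vev}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Zvonkine's $qr$-ELSV formula]{The residue theorem and a short proof of Zvonkine's $qr$-ELSV formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

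\begin{abstract}
We give a short proof, for all $q$, $r$ and all genera, of Zvonkine's $qr$-ELSV formula, first established in~\cite{DKPS}. The residue theorem on the spectral curve shows that the integrals of Chiodo classes satisfy the cut-and-join equation with completed cycles. Neither quasi-polynomiality, nor closed formulas for $n$-point functions, nor $x$--$y$ duality is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Zvonkine's formula~\cite{Zvo}, in the orbifold version proposed in~\cite{KLPS}, equates Hurwitz numbers with completed cycles and certain integrals of Chiodo classes. It was proved by Dunin-Barkowski, Kramer, Popolitov, and Shadrin~\cite{DKPS}. The integrals were already known to be computed by topological recursion, and the difficulty lay in connecting the recursion with Hurwitz numbers. We make this connection in the direction opposite to theirs. We start from the differentials of the recursion, whose poles are known by construction, and show that their expansions solve the cut-and-join equation. This introduction states the three known results that we use (propositions~\ref{prop:boson}, \ref{prop:loop}, and~\ref{prop:LPSZ}) and reduces the formula to that equation.

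\subsection{Hurwitz numbers with completed cycles}

Fix integers $q,r\geq 1$ and put $N\coloneqq qr$. Let $s_\lambda$ be the Schur functions, written in the power sums $p_1,p_2,\dots$. Define operators $\cF_k$, $k\geq 1$, on formal series in these variables by
\begin{equation}
\cF_k\, s_\lambda\coloneqq\sum_{i\geq 1}\Big[\big(\lambda_i-i+\tfrac12\big)^k-\big(-i+\tfrac12\big)^k\Big]\,s_\lambda .
\end{equation}
They preserve the grading $\deg p_j=j$ and annihilate constants, and $\cF_1$ is the degree operator. The operator $\cF_{r+1}/(r+1)$ represents multiplication by the completed $(r+1)$-cycle of~\cite{OP}, taken without its constant term.

\begin{definition}\label{def:hurwitz}
For $g\geq 0$ and positive integers $\mu=(\mu_1,\dots,\mu_n)$, $n\geq 1$, with sum $|\mu|$, put
\begin{equation}\label{eq:m}
m\coloneqq\frac{2g-2+n+|\mu|/q}{r}.
\end{equation}
The \emph{connected $q$-orbifold $r$-spin Hurwitz number} is
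\begin{equation}
h_{g;\mu}\coloneqq[\beta^m]\,\frac{\partial^n}{\partial p_{\mu_1}\cdots\partial p_{\mu_n}}\log\Big(e^{\beta\cF_{r+1}/(r+1)}\,e^{p_q/q}\Big)\Big|_{p=0}.
\end{equation}
In particular, it is zero unless $m$ is a non-negative integer.
\end{definition}

This is the semi-infinite wedge formula of~\cite{KLPS,DKPS} in the variables $p_j$. It is $1/m!$ times the weighted number of connected genus $g$ covers of the sphere with $m$ completed $(r+1)$-cycles, one profile $(q,\dots,q)$, and one profile $\mu$ with labelled parts.

For $k>0$, let $\alpha_k\coloneqq k\,\partial/\partial p_k$ and let $\alpha_{-k}$ be multiplication by $p_k$. Put $\zeta(u)\coloneqq e^{u/2}-e^{-u/2}$. The boson--fermion correspondence gives the following classical expression for the $\cF_k$.

\begin{proposition}[{see~\cite[section 5]{SSZ12}}]\label{prop:boson}
We have
\begin{equation}
\frac1{\zeta(u)}+\sum_{k\geq1}\frac{u^k}{k!}\cF_k
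=\frac{1}{\zeta(u)}\,[X^0]\exp\Big(\sum_{k<0}\frac{\zeta(ku)}{k}\alpha_kX^k\Big)\exp\Big(\sum_{k>0}\frac{\zeta(ku)}{k}\alpha_kX^k\Big).
\end{equation}
\end{proposition}

\subsection{Chiodo classes and Zvonkine's formula}

Let $2g-2+n>0$, and let $1\leq a_1,\dots,a_n\leq N$ satisfy $\sum a_i\equiv(2g-2+n)q \pmod N$. Consider the compactified moduli space of $N$-th roots of $\omega_{\log}^{\otimes q}(-\sum a_i\mathsf{x}_i)$ on genus $g$ curves with marked points $\mathsf{x}_1,\dots,\mathsf{x}_n$. Denote its universal curve by $\pi$, its universal root by $\mathcal L$, and its forgetful map to $\oM_{g,n}$ by $\epsilon$. The \emph{Chiodo class}~\cite{Chi} is
\begin{equation}
\mathsf{C}_{g,n}(N,q;a_1,\dots,a_n)\coloneqq\epsilon_*\,c(-R^\bullet\pi_*\mathcal L)\in H^*(\oM_{g,n}).
\end{equation}

\begin{theorem}[Zvonkine's $qr$-ELSV formula]\label{thm:main}
Suppose that $2g-2+n>0$ and that the number $m$ in~\eqref{eq:m} is an integer. Write $\mu_i=Nb_i+N-a_i$ with $b_i=\lfloor\mu_i/N\rfloor$. Then
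\begin{equation}\label{eq:ELSV}
h_{g;\mu}=r^{2g-2+n}N^{m}\prod_{i=1}^n\frac{(\mu_i/N)^{b_i}}{b_i!}\int_{\oM_{g,n}}\frac{\mathsf{C}_{g,n}(N,q;a_1,\dots,a_n)}{\prod_{i=1}^n\big(1-\frac{\mu_i}{N}\psi_i\big)}.
\end{equation}
\end{theorem}

\subsection{Topological recursion}

\subsubsection{The spectral curve}

On $\C\mathrm{P}^1$ with coordinate $z$, put
\begin{equation}
x=\log z-z^N,\qquad y=z^q,\qquad \omega_{0,1}=y\,dx,\qquad \omega_{0,2}=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\end{equation}
The form $dx=(1-Nz^N)\,dz/z$ has $N$ simple zeros $\rho$, and $dy$ does not vanish at any of them. Near each $\rho$ we write $z\mapsto\bar z$ for the non-trivial involution that preserves $x$. The recursion of Chekhov, Eynard, and Orantin~\cite{EO07} defines, for $2g-2+n>0$ and $I=\{2,\dots,n\}$,
\begin{align}
\omega_{g,n}(z_1,z_I)&\coloneqq\frac12\sum_\rho\Res_{z=\rho}\frac{\int_z^{\bar z}\omega_{0,2}(\cdot,z_1)}{\omega_{0,1}(\bar z)-\omega_{0,1}(z)}\,R_g(z;z_I),\label{eq:TR}\\
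R_g(z;z_I)&\coloneqq\omega_{g-1,|I|+2}(z,\bar z,z_I)+\sum_{\substack{g_1+g_2=g,\ I_1\sqcup I_2=I\\ \text{no factor }\omega_{0,1}}}\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(\bar z,z_{I_2}).
\end{align}
Here $z_I=(z_i)_{i\in I}$, and terms of genus $-1$ are zero. We use the notation
\begin{equation}
D\coloneqq\frac{d}{dx}=\frac{z}{1-Nz^N}\frac{d}{dz},\qquad
W_n\coloneqq\sum_{g\geq0}\hbar^{2g-2+n}\frac{\omega_{g,n}}{dx(z_1)\cdots dx(z_n)}.
\end{equation}
Analytic statements about series in $\hbar$ are always meant coefficient by coefficient.

\subsubsection{Loop equations}

The following properties of the recursion are general and do not depend on our particular $x$ and $y$.

\begin{proposition}[\cite{EO07,BEO,BS}]\label{prop:loop}
For $2g-2+n>0$, the differential $\omega_{g,n}$ is symmetric and rational, with poles only along the divisors $z_i=\rho$. For every finite set $I$, possibly empty, the functions
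\begin{gather}
W_{|I|+1}(z,z_I)+W_{|I|+1}(\bar z,z_I),\label{eq:LLE}\\
W_{|I|+2}(z,\bar z,z_I)+\sum_{I_1\sqcup I_2=I}W_{|I_1|+1}(z,z_{I_1})\,W_{|I_2|+1}(\bar z,z_{I_2})\label{eq:QLE}
\end{gather}
are holomorphic in $z$ at every $\rho$ (the \emph{linear} and \emph{quadratic loop equations}).
\end{proposition}

\subsubsection{Expansion at the origin}

The function $X\coloneqq e^x=ze^{-z^N}$ is a local coordinate at $z=0$. For all $g\geq0$ and $n\geq1$, define numbers $f_{g;\mu}$ by the expansion
\begin{equation}\label{eq:f}
\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dX_1\,dX_2}{(X_1-X_2)^2}=\sum_{\mu_1,\dots,\mu_n\geq1}f_{g;\mu}\prod_{i=1}^n d\big(X_i^{\mu_i}\big).
\end{equation}
The next result comes from Chiodo's formula and the general description of topological recursion by intersection numbers. Hurwitz numbers play no part in it.

\begin{proposition}[\cite{LPSZ}; for $q=1$, \cite{SSZ15}]\label{prop:LPSZ}
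Under the assumptions of theorem~\ref{thm:main}, the right-hand side of~\eqref{eq:ELSV} equals $f_{g;\mu}$.
\end{proposition}

Theorem~\ref{thm:main} therefore follows from topological recursion for the Hurwitz numbers:

\begin{theorem}\label{thm:TR}
We have $f_{g;\mu}=h_{g;\mu}$ for all $g\geq0$, $n\geq1$, and $\mu_1,\dots,\mu_n\geq 1$.
\end{theorem}

\begin{remark}
For $q=r=1$, theorem~\ref{thm:main} is the ELSV formula~\cite{ELSV}, and theorem~\ref{thm:TR} was deduced from it and the cut-and-join equation in~\cite{EMS}; see also the discussion in~\cite{EO09}. The case $r=1$ of theorem~\ref{thm:main} is due to~\cite{JPT}, and the cases $r=2$ and $g=0$ to~\cite{BKLPS}.
\end{remark}

\begin{remark}\label{rem:earlier}
We know of three earlier proofs of theorem~\ref{thm:TR} in general. The one in~\cite{DKPS} continues the Hurwitz $n$-point functions to the spectral curve by the quasi-polynomiality theorem of~\cite{KLPS}, and then extracts the quadratic loop equations from the resummed cut-and-join equation of~\cite{BKLPS}. The one in~\cite{BDKS24} starts from the closed formulas of~\cite{BDKS22}, which are sums over graphs, derives the loop equations from them, and shows that their unwanted poles cancel. The one in~\cite{ABDKSsym} replaces this analysis by symplectic duality, and so rests on the $x$--$y$ swap theorem~\cite{ABDKSxy} and its logarithmic extension~\cite{ABDKSlog}. The last two proofs cover much larger families of Hurwitz numbers.
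\end{remark}

\subsubsection{The cut-and-join equation}

Collect the numbers $f_{g;\mu}$ in the series
\begin{equation}
Z\coloneqq\exp\Big(\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n\geq1}f_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n}\Big)\in\C((\hbar))[[p_1,p_2,\dots]].
\end{equation}
Sections~\ref{sec:local} and~\ref{sec:global} are devoted to the following statement.

\begin{theorem}\label{thm:CJ}
The series $Z$ satisfies the cut-and-join equation
\begin{equation}\label{eq:CJ}
\Big(\hbar\frac{\partial}{\partial\hbar}+\frac{\cF_1}{q}\Big)Z=r\hbar^r\,\frac{\cF_{r+1}}{r+1}\,Z.
\end{equation}
\end{theorem}

\begin{proof}[Proof of theorem~\ref{thm:TR}, assuming theorem~\ref{thm:CJ}]
Let $\tilde Z$ be obtained from $Z$ by the substitution $p_j\mapsto\hbar^{j/q}p_j$. In $\log\tilde Z$, the number $f_{g;\mu}$ comes with $\hbar^{2g-2+n+|\mu|/q}=\hbar^{rm}$. This exponent is positive unless $(g,n)=(0,1)$ and $\mu_1\leq q$. Since $y=X^q+O(X^{q+1})$, we have $f_{0;(j)}=0$ for $j<q$ and $f_{0;(q)}=1/q$. Hence $\tilde Z$ is a power series in $\hbar^{1/q}$ with constant term $e^{p_q/q}$.

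As $\cF_{r+1}$ preserves degrees, equation~\eqref{eq:CJ} becomes $\hbar\,\partial_\hbar\tilde Z=\frac{r}{r+1}\hbar^r\cF_{r+1}\tilde Z$. This determines all coefficients of $\tilde Z$ from the constant term, so
\begin{equation}
\tilde Z=e^{\hbar^r\cF_{r+1}/(r+1)}\,e^{p_q/q}.
\end{equation}
Now take logarithms and compare with definition~\ref{def:hurwitz} at $\beta=\hbar^r$.
\end{proof}

\subsection{Further remarks}

Propositions~\ref{prop:boson}, \ref{prop:loop}, and~\ref{prop:LPSZ} are the only results that we quote without proof. Each of the three routes to Zvonkine's formula in remark~\ref{rem:earlier} needs them as well, and we use none of the additional results listed there. The saving comes from the direction of the argument: no series of Hurwitz numbers ever has to be continued analytically. Quasi-polynomiality and the unstable cases become consequences of theorems~\ref{thm:main} and~\ref{thm:TR}.

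Several ingredients are borrowed. The fact that the linear and quadratic loop equations imply higher ones (proposition~\ref{prop:higher}) is, in a different form, the main technical result of~\cite[section 3.2]{DKPS}; see also~\cite{BDKS24}. We reprove it from a single identity, a version of the level two null vector equation of~\cite{BPZ}. Its algebraic content is that $W_{1+\infty}$ at central charge $2$ is generated by fields of weights $1$ and $2$, see~\cite{FKN,FKRW}. Reducing $W$-constraints to Virasoro constraints at each critical point is the method of Bakalov and Milanov~\cite{BM}. The reading of the $\omega_{g,n}$ as correlators of a free boson appears in~\cite{KO}, and vertex operators are given a global meaning on the spectral curve, much as in lemma~\ref{lem:small}, in~\cite{ABDKSkp}. Lemma~\ref{lem:dilaton} is the dilaton equation of~\cite{EO07}. What we have not found in the literature is the contour argument of section~\ref{sec:global}, which turns these facts into equation~\eqref{eq:CJ}.

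\section{Normal ordering and higher loop equations}\label{sec:local}

\subsection{Correlators of differential polynomials}

Let $\Sigma^\circ$ be $\C^*$ with the zeros of $dx$ removed. Near each point of $\Sigma^\circ$, any branch of $x$ is a local coordinate. Introduce commuting symbols $J(z)$, $z\in\Sigma^\circ$. For distinct points $z_i\in\Sigma^\circ$, $i\in I$, put $J_I\coloneqq\prod_{i\in I}J(z_i)$ and define the \emph{correlator}
\begin{equation}\label{eq:corr}
\langle J_I\rangle\coloneqq\sum_{\Pi}\ \prod_{K\in\Pi}W_{|K|}(z_K),\qquad\langle1\rangle\coloneqq1,
\end{equation}
where $\Pi$ runs over the partitions of the set $I$ into non-empty blocks. We extend $\langle\,\cdot\,\rangle$ linearly.

For nearby points put $C(w,w')\coloneqq(x(w)-x(w'))^{-2}$. For $w_1,\dots,w_l$ near a point $z\in\Sigma^\circ$, define the \emph{normally ordered product}
\begin{equation}\label{eq:normal}
\no{J(w_1)\cdots J(w_l)}\ \coloneqq\sum_M\ \prod_{\{i,j\}\in M}\big(-C(w_i,w_j)\big)\prod_{i\text{ unmatched}}J(w_i),
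\end{equation}
where $M$ runs over the partial matchings of $\{1,\dots,l\}$. Inside a correlator, this replaces $W_2(w_i,w_j)$ by $W_2(w_i,w_j)-C(w_i,w_j)$ and changes nothing else. The result is therefore holomorphic on the diagonals $w_i=w_j$.

A \emph{differential polynomial} is an element $P\in\C[J^{(0)},J^{(1)},\dots]$, with $J^{(0)}=J$ and $DJ^{(k)}=J^{(k+1)}$. We insert $P(z)$ in correlators by the linear rule
\begin{equation}
\big(J^{(k_1)}\cdots J^{(k_l)}\big)(z)\coloneqq D_{w_1}^{k_1}\cdots D_{w_l}^{k_l}\ \no{J(w_1)\cdots J(w_l)}\ \Big|_{w_1=\dots=w_l=z}.
\end{equation}
Insertions at different points are normally ordered separately. Let $w$ be near $z$ and $t=x(w)-x(z)$. Sorting the matchings in~\eqref{eq:normal} by the partner of $w$, if there is one, gives \emph{Wick's rule}: inside any correlator, the Laurent expansion in $t$ is
\begin{equation}\label{eq:wick}
J(w)\,P(z)=\sum_{k\geq0}\Big(\frac{t^k}{k!}\,J^{(k)}P+\frac{(k+1)!}{t^{k+2}}\,\frac{\partial P}{\partial J^{(k)}}\Big)(z).
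\end{equation}

We need the differential polynomials $V_k$ defined by the formal series
\begin{equation}\label{eq:V}
V=\sum_{k\geq0}V_ku^k\coloneqq\exp\Big(\int_x^{x+u}J\,dx\Big)=\exp\Big(\sum_{k\geq0}\frac{u^{k+1}}{(k+1)!}J^{(k)}\Big).
\end{equation}
In each monomial of $V_k$, the number of factors plus the number of derivatives is $k$. The monomial without derivatives is $J^k/k!$.

\subsection{Higher loop equations from the quadratic ones}

Fix a zero $\rho$ of $dx$. The function $\xi=x-x(\rho)$ maps a neighbourhood $U$ of $\rho$ two-to-one onto a disc. For $\xi\neq0$, let $J_+(\xi)$ and $J_-(\xi)$ be the symbols $J$ at the two preimages of $\xi$. A differential polynomial $P$ in $J_+$ and $J_-$ then defines an insertion $P(\xi)$. If $P$ is symmetric under $J_+\leftrightarrow J_-$, its correlators are single-valued in a punctured neighbourhood of $\xi=0$.

\begin{definition}
A symmetric differential polynomial $P$ is \emph{regular} if $\langle P(\xi)J_I\rangle$ extends holomorphically to $\xi=0$ for every finite collection $z_I$ of distinct points of $\Sigma^\circ$.
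\end{definition}

Regular polynomials form a vector space that contains $1$ and is stable under $D$. It also contains
\begin{equation}
S\coloneqq J_++J_-\qquad\text{and}\qquad Q\coloneqq J_+J_-.
\end{equation}
Indeed, their correlators are sums over $K\subset I$ of $\langle J_{I\setminus K}\rangle$ times the expression~\eqref{eq:LLE}, respectively~\eqref{eq:QLE}, for the set $K$.

For $A\in\{S,Q\}$, Wick's rule on the two sheets gives an expansion
\begin{equation}
A(\xi+t)\,P(\xi)=\sum_jt^j\,(A_jP)(\xi),
\end{equation}
where the $A_j$ are linear operators on differential polynomials that commute with $J_+\leftrightarrow J_-$.

\begin{lemma}\label{lem:closure}
The operators $S_j$ and $Q_j$ preserve regularity.
\end{lemma}

\begin{proof}
Let $P$ be regular and fix $z_I$. Choose $\varepsilon$ so small that the disc $|\xi|\leq\varepsilon$ lies in the image of $U$ and its preimage in $U$ contains no $z_i$. For $0<|\xi|<\varepsilon$, the function $\eta\mapsto\langle A(\eta)P(\xi)J_I\rangle$ is holomorphic for $|\eta|\leq\varepsilon$, except possibly at $\eta=\xi$ and $\eta=0$.

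The singularity at $\eta=0$ is removable because $A$ is regular. Indeed, Cauchy's formula on small concentric circles of different radii, together with~\eqref{eq:normal}, writes $P(\xi)$ as an integral of ordinary products of $J$'s at distinct points, and the vanishing of negative Laurent coefficients survives integration over a compact contour. Hence
\begin{equation}
\langle(A_jP)(\xi)J_I\rangle=\frac1{2\pi i}\oint_{|\eta|=\varepsilon}\frac{\langle A(\eta)P(\xi)J_I\rangle}{(\eta-\xi)^{j+1}}\,d\eta.
\end{equation}
On this contour, $A(\eta)$ only adds factors $J$ at points of $\Sigma^\circ$ that do not depend on $\xi$. As $P$ is regular, the integrand extends holomorphically to $\xi=0$, and so does the integral.
\end{proof}

Let $V^\pm$ be the series~\eqref{eq:V} with $J_\pm$ in place of $J$, and put $T=\sum_kT_ku^k\coloneqq V^++V^-$.

\begin{proposition}\label{prop:higher}
All $T_k$ are regular. In particular,
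\begin{equation}\label{eq:nores}
\Res_{z=\rho}\,\langle V_k(z)J_I\rangle\,dx(z)=0.
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:wick}, for $j\geq0$ the operator $S_j$ is multiplication by $D^jS/j!$. So multiplication by any derivative of $S$ preserves regularity.

Write $J_\pm[t]\coloneqq\sum_kJ_\pm^{(k)}t^k/k!$ and $S[t]\coloneqq J_+[t]+J_-[t]$. Again by~\eqref{eq:wick},
\begin{equation}
\sum_jt^j\,Q_jV^+=J_-[t]\Big(J_+[t]+\sum_{k\geq1}\frac{u^k}{t^{k+1}}\Big)V^+.
\end{equation}
Keep the non-negative powers of $t$ and set $t=u$. This sends $t^l\sum_{k\geq1}u^kt^{-k-1}$ to $(l-1)u^{l-1}$ for $l\geq1$, and to $0$ for $l=0$. Therefore
\begin{equation}
\sum_{j\geq0}u^j\,Q_jV^+=\Big(J_+[u]\,J_-[u]+\partial_uJ_-[u]-\frac{J_-[u]-J_-}{u}\Big)V^+.
\end{equation}
Substitute $J_-=S-J_+$ and eliminate $J_+$ by means of
\[
\partial_uV^+=J_+[u]\,V^+,\qquad\partial_u^2V^+=\big(J_+[u]^2+\partial_uJ_+[u]\big)V^+,\qquad DV^+=\big(J_+[u]-J_+\big)V^+.
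\]
Adding the same identity for $V^-$, we obtain
\begin{equation}\label{eq:null}
\partial_u^2T=\partial_u\big(S[u]\,T\big)-\frac{S[u]-S}{u}\,T+\frac{DT}{u}-\sum_{j\geq0}u^j\,Q_jT.
\end{equation}
The coefficient of $u^k$ in~\eqref{eq:null} expresses $(k+2)(k+1)T_{k+2}$ through $T_0,\dots,T_{k+1}$ by operations that preserve regularity, by lemma~\ref{lem:closure}. Since $T_0=2$ and $T_1=S$ are regular, so are all $T_k$. Finally, the residue in~\eqref{eq:nores} equals $\Res_{\xi=0}\langle T_k(\xi)J_I\rangle\,d\xi$.
\end{proof}

\section{Proof of the cut-and-join equation via the residue theorem}\label{sec:global}

For $k\geq1$ and $I=\{1,\dots,n\}$, $n\geq0$, consider the one-form in $z$
\begin{equation}
\theta_k\coloneqq k!\,\langle V_{k+1}(z)J_I\rangle\,dx(z).
\end{equation}
It does not depend on the branch of $x$, and it is holomorphic on $\Sigma^\circ\setminus\{z_1,\dots,z_n\}$. We compute its integrals over a small and a large circle, both oriented counterclockwise. The large circle $\Gamma=\{|z|=R\}$ encloses all the $z_i$ and all zeros of $dx$. From now on the symbol $\oint$ includes the factor $1/2\pi i$.

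\subsection{The small circle}

Let $\gamma$ be a small loop $|X|=\varepsilon$ around $z=0$, and take the $z_i$ inside it, with $0<|X_1|<\dots<|X_n|<\varepsilon$. We identify functions on such a domain with their Laurent expansions in the $X_i$. For a series $G$ in $p_1,p_2,\dots$, put
\begin{equation}
\vev{G}_n\coloneqq\alpha(X_1)\cdots\alpha(X_n)\,G\,\big|_{p=0},\qquad\alpha(X)\coloneqq\sum_{j\neq0}\alpha_jX^j.
\end{equation}
The coefficients of the monomials $X_1^{j_1}\cdots X_n^{j_n}$ with all $j_i>0$ are non-zero multiples of the Taylor coefficients of $G$. So $G$ is determined by the $\vev{G}_n$, $n\geq0$.

\begin{lemma}\label{lem:small}
We have $\langle J_I\rangle=\vev{Z}_n$ and, with a constant $c_k$ independent of $n$ and $z_I$,
\begin{equation}
\oint_\gamma\theta_k=c_k\langle J_I\rangle+\vev{\cF_kZ}_n.
\end{equation}
\end{lemma}

\begin{proof}
In $\vev{Z}_n$, move all multiplication operators to the left, where they vanish at $p=0$. This produces a sum over partial matchings, in which a pair $a<b$ contributes the commutator
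\begin{equation}
\sum_{j>0}j\,(X_a/X_b)^j=\frac{X_aX_b}{(X_a-X_b)^2}=\frac{1}{\zeta(x(z_a)-x(z_b))^2}\eqqcolon C'(z_a,z_b).
\end{equation}
By~\eqref{eq:f}, the remaining derivatives of $Z$ give a sum over partitions of the unmatched indices, in which a block $K$ has weight $W_{|K|}-\delta_{|K|,2}\,C'$. The two sums together give~\eqref{eq:corr}. This proves the first claim.

The same commutation shows that~\eqref{eq:normal}, with $C'$ in place of $C$ and $\alpha$ in place of $J$, is the product of operators in which all multiplications stand to the left. Writing $-C=(C'-C)-C'$ in~\eqref{eq:normal}, we see that the exponential $V$ ordered with $C$ equals $V$ ordered with $C'$ times
\begin{equation}
\exp\bigg(\frac12\int_0^u\!\!\int_0^u\Big(\frac1{\zeta(s-s')^2}-\frac1{(s-s')^2}\Big)ds\,ds'\bigg)=\frac{u}{\zeta(u)}.
\end{equation}
Here we used that the integrand is $\partial_s\partial_{s'}\log\frac{\zeta(s-s')}{s-s'}$. Now apply the first claim with additional points near $z\in\gamma$. Since $|X|>|X_n|$, the corresponding operators stand next to $Z$, and we get
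\begin{equation}
\langle V(z)J_I\rangle=\frac{u}{\zeta(u)}\Big\llbracket\exp\Big(\sum_{j<0}\frac{e^{ju}-1}{j}\alpha_jX^j\Big)\exp\Big(\sum_{j>0}\frac{e^{ju}-1}{j}\alpha_jX^j\Big)Z\Big\rrbracket_n.
\end{equation}
Integration over $\gamma$ against $dx=dX/X$ extracts the coefficient of $X^0$. This coefficient is unchanged by $X\mapsto e^{-u/2}X$, which turns $e^{ju}-1$ into $\zeta(ju)$. By proposition~\ref{prop:boson},
\begin{equation}
\oint_\gamma\langle V(z)J_I\rangle\,dx=\frac{u}{\zeta(u)}\langle J_I\rangle+\sum_{k\geq1}\frac{u^{k+1}}{k!}\vev{\cF_kZ}_n.
\end{equation}
The coefficient of $u^{k+1}$ gives the second claim.
\end{proof}

\subsection{The large circle}

At infinity almost every term of $\theta_k$ decays too fast to contribute.

\begin{lemma}\label{lem:large}
For $1\leq k\leq r+1$ we have, with $c_k'\in\C((\hbar))$ independent of $n$ and $z_I$,
\begin{equation}
\oint_\Gamma\theta_k=c'_k\langle J_I\rangle+\hbar^{-k}\sum_{\emptyset\neq K\subset I}\langle J_{I\setminus K}\rangle\oint_\Gamma y(z)^k\,W_{|K|+1}(z,z_K)\,dx(z).
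\end{equation}
\end{lemma}

\begin{proof}
Expand $\theta_k$ by monomials of $V_{k+1}$, by partitions as in~\eqref{eq:corr}, and by the genus of each block. Call a block \emph{mixed} if it contains both a factor of the monomial and one of the $z_i$. The terms without mixed blocks add up to $k!\,\langle V_{k+1}(z)\rangle\langle J_I\rangle\,dx$, and they give $c'_k\langle J_I\rangle$.

A monomial of $V_{k+1}$ is made of $k+1$ letters, each of them a factor $J$ or a derivative $D$. As $z\to\infty$, a term of the correlator is bounded by the product of the following contributions of its letters:
\begin{itemize}
\item[(i)] $O(z^q)$ for a $J$ that forms a block of type $(0,1)$, whose value is $y/\hbar$;
\item[(ii)] $O(z^{-N-1})$ for a $J$ in a mixed block;
\item[(iii)] $O(z^{-N})$ for any other $J$, and for each $D$.
\end{itemize}
Indeed, $dx$ has a pole of order $N+1$ at infinity, and $D$ lowers the order of growth by at least $N$. The differential of a stable or mixed block is holomorphic at infinity. This covers all blocks except the regularized block of type $(0,2)$, which is
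\[
-D_{w_1}D_{w_2}\log\Delta,\qquad\Delta\coloneqq\frac{x(w_1)-x(w_2)}{w_1-w_2}.
\]
At $w_1=w_2=z$, a partial derivative of $\Delta$ of order $j$ in $w_1,w_2$ is a constant times $d^{j+1}x/dz^{j+1}$, so it is $O(z^{-j})\,\Delta$. A partial derivative of $\log\Delta$ of order $j\geq1$ is thus $O(z^{-j})$. Hence $j$ operators $D_{w_i}$ applied to $\log\Delta$ give $O(z^{-Nj})$, as (iii) asserts.

Now take a term with a mixed block. One letter of type (ii), together with $dx$, contributes $O(z^{-2})\,dz$. Unless the other $k$ letters are all of type (i), they contribute $O(z^{q(k-1)-N})$, which is $O(1)$ because $k-1\leq r$. Such a term has integral zero over $\Gamma$. The remaining terms come from the monomial $J^{k+1}/(k+1)!$, with $k$ factors replaced by $y/\hbar$ and one factor joined to a non-empty set $K\subset I$. There are $k+1$ choices of this factor, and the formula follows.
\end{proof}

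\subsection{The cut-and-join equation from the dilaton equation}

The form $\omega_{0,1}$ has the primitive
\begin{equation}\label{eq:Phi}
\Phi\coloneqq\frac yq-\frac{r}{r+1}\,y^{r+1}.
\end{equation}
We include a proof of the dilaton equation in order to fix its sign and to cover the unstable cases.

\begin{lemma}\label{lem:dilaton}
For all $g\geq0$ and $n\geq1$,
\begin{equation}
\oint_{w\in\Gamma}\Phi(w)\,\omega_{g,n+1}(z_1,\dots,z_n,w)=(2-2g-n)\,\omega_{g,n}(z_1,\dots,z_n).
\end{equation}
Equivalently, $\oint_\Gamma\Phi\,W_{n+1}\,dx=-\hbar^2\,\partial_\hbar W_n$.
\end{lemma}

\begin{proof}
We use induction on $2g+n$. For $(g,n)=(0,1)$ this is Cauchy's formula for $d\Phi=\omega_{0,1}$. Otherwise put $L=\{2,\dots,n\}$, write $\omega_{g,n+1}(z_1,z_L,w)$ by the recursion~\eqref{eq:TR}, and integrate in $w$ under the residues.

All but two terms of $R_g(z;z_L,w)$ arise by inserting $w$ into one factor of a term of $R_g(z;z_L)$. By induction they contribute $(3-2g-n)R_g(z;z_L)$. The other two terms contain $\omega_{0,2}(z,w)$ or $\omega_{0,2}(\bar z,w)$, and they contribute
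\[
\omega_{0,1}(z)\,\omega_{g,n}(\bar z,z_L)+\omega_{g,n}(z,z_L)\,\omega_{0,1}(\bar z).
\]
By the quadratic loop equation, this is $-R_g(z;z_L)$ plus a holomorphic multiple of $dx(z)^2$. The latter gives no residue, because the kernel in~\eqref{eq:TR} has only a simple pole at $\rho$. We are left with $(2-2g-n)R_g(z;z_L)$ under the residues. For $(g,n)=(0,2)$ this is zero, as required, and in the other cases~\eqref{eq:TR} gives the claim.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:CJ}]
Between $\gamma$ and $\Gamma$, the form $\theta_k$ is singular only at the zeros of $dx$, and its residues there vanish by proposition~\ref{prop:higher}. So the integrals in lemmas~\ref{lem:small} and~\ref{lem:large} are equal. For $n=0$ this says that $c_k=c_k'$, since $\cF_kZ$ has no constant term in $p$. Hence, for all $n\geq0$ and $1\leq k\leq r+1$,
\begin{equation}\label{eq:key}
\vev{\hbar^k\cF_kZ}_n=\sum_{\emptyset\neq K\subset I}\langle J_{I\setminus K}\rangle\oint_\Gamma y(z)^k\,W_{|K|+1}(z,z_K)\,dx(z).
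\end{equation}
Combine the cases $k=1$ and $k=r+1$ with the coefficients from~\eqref{eq:Phi}. Lemma~\ref{lem:dilaton} and the Leibniz rule applied to~\eqref{eq:corr} give
\begin{equation}
\begin{split}
\Big\llbracket\Big(\frac{\hbar\,\cF_1}{q}-\frac{r\hbar^{r+1}\cF_{r+1}}{r+1}\Big)Z\Big\rrbracket_n
&=-\hbar^2\sum_{\emptyset\neq K\subset I}\langle J_{I\setminus K}\rangle\,\partial_\hbar W_{|K|}(z_K)\\
&=-\hbar^2\,\partial_\hbar\langle J_I\rangle=\vev{-\hbar^2\,\partial_\hbar Z}_n.
\end{split}
\end{equation}
As this holds for every $n$, the two series in double brackets coincide. Division by $\hbar$ gives~\eqref{eq:CJ}.
\end{proof}

This also completes the proofs of theorems~\ref{thm:TR} and~\ref{thm:main}.

\begin{remark}
Formula~\eqref{eq:ELSV} extends to $(g,n)=(0,1)$ and $(0,2)$ if the integral is given its conventional values $N/\mu_1^2$ and $1/(\mu_1+\mu_2)$. To see this from theorem~\ref{thm:TR}, apply the Lagrange inversion formula $z^a/(1-Nz^N)=\sum_{j\geq0}(a+Nj)^jX^{a+Nj}/j!$, $a\geq 0$, to
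\[
Dy=\frac{qz^q}{1-Nz^N},\qquad
(D_{z_1}+D_{z_2})\log\frac{z_1-z_2}{X_1-X_2}=\frac{1+N\sum_{a=1}^{N-1}z_1^az_2^{N-a}}{(1-Nz_1^N)(1-Nz_2^N)}-1.
\]
For integer $m$ this gives
\[
h_{0;(\mu_1)}=\frac{q\,\mu_1^{m-2}}{m!},\qquad
h_{0;(\mu_1,\mu_2)}=\frac{N^{m-b_1-b_2}}{\mu_1+\mu_2}\,\frac{\mu_1^{b_1}}{b_1!}\,\frac{\mu_2^{b_2}}{b_2!},
\]
in agreement with~\eqref{eq:ELSV}. These values were first computed, directly from the Hurwitz side, in the work leading to~\cite{DKPS}; see~\cite{KLPS}.
\end{remark}

\end{document}
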